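# Gaussian Interference Networks with Many Users: Polynomial Growth of the Low Interference Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treating interference as noise achieves the sum capacity of a Gaussian interference network when the interference is weak enough. Annapureddy and Veeravalli conjectured that the largest total interference-to-noise ratio (INR) for which this holds increases with the number of users $M$, and asked how it scales. The known sufficient condition for general $M$ gives a threshold that does not depend on $M$. We show that for the symmetric network, at every fixed signal-to-noise ratio, the threshold grows polynomially. Single-user Gaussian codes achieve the sum capacity exactly up to a total INR of order $M^{1/8}/(\log M)^{1/4}$. They can already be beaten at a total INR of order $(M/\log M)^{1/3}$. The converse uses no genie. It rests on a new central limit bound whose constants do not depend on the block length.

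## I. Introduction

A receiver in a large wireless network hears many interferers, each of them faint. Every one of these signals comes from a codebook, but their sum looks much like thermal noise. Does the structure of the interference remain useful when there are many interferers? Or do the interferers mask one another, so that nothing is lost by ignoring it?

For two users, Shang, Kramer and Chen [2], Motahari and Khandani [3], and Annapureddy and Veeravalli [1] proved that *treating interference as noise* (TIN) achieves the sum capacity in a *low interference regime*. This two-user regime has recently been enlarged [4]. For $M$ symmetric users, the genie-aided bound of [5] gives a threshold on the total INR that is the same for every $M$. Using a vector genie, the authors of [1] found numerically that three users tolerate about 1 dB more. They conjectured that the optimal threshold increases with $M$, and they ended their paper by asking for its rate of growth.

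Later work on many users includes constant-gap optimality of TIN [6], approximate sum capacity by lattice alignment [7], [8], and sharper genie-aided bounds [9]. To our knowledge, none of it establishes the exact sum capacity at a total INR that grows with $M$ while the signal-to-noise ratio (SNR) stays fixed.

Let $\mathrm{INR}^*(M,P)$ denote the optimal threshold at SNR $P$. We prove that there is an absolute constant $c_0>0$ such that, for every $P>0$ and all sufficiently large $M$,

$$
c_0\,\frac{\sqrt P\;M^{1/8}}{(\log M)^{1/4}}\;\le\;\mathrm{INR}^*(M,P)\;\le\;7\left(\frac{MP}{\log M}\right)^{1/3}. \tag{1}
$$

The lower bound gives the exact sum capacity of networks in which the interference exceeds both the noise and the desired signal by an arbitrarily large factor. The upper bound shows that the masking has a limit: aligned pulses beat TIN even though the INR of each link tends to zero.

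The two exponents in (1) do not meet. We thus show that the threshold is unbounded and of polynomial order, but we do not determine its exponent. Nor do we prove that it increases at every step from $M$ to $M+1$.

The converse compares two measures of non-Gaussianity. A non-Gaussian input loses rate at its own receiver, and it may help the other receivers by making their interference non-Gaussian. We show that the help is always smaller than the loss. The main difficulty is that the comparison must hold for arbitrary codes, uniformly in the block length.

### A. Notation and Organization

Logarithms are natural. Random vectors take values in $\mathbb R^n$, where $n$ is the block length, and have finite second moments. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. Differential entropy is $\mathsf h(\cdot)$ and the quadratic Wasserstein distance is $\mathsf W_2$. The symbol $G_x$ denotes an $\mathcal N(0,x\mathbb I)$ vector independent of the other variables present.

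Section II describes the model. Section III proves the two information inequalities that we need. Section IV recalls the existing bounds. Section V establishes the sum capacity in the new regime, and Section VI bounds the threshold from above. Section VII concludes.

## II. Interference Network Model

The network has $M\ge2$ users, and receiver $i$ observes

$$
Y_i=X_i+T_i,\qquad T_i=\sum_{j\ne i}h_{ij}X_j+Z_i,
$$

where $Z_i\sim\mathcal N(0,\mathbb I)$. The messages are independent and uniform, every codeword satisfies $|X_i|^2\le nP$, and the average error probabilities must tend to zero. The sum capacity is denoted by $\mathcal C_{\rm sum}$.

The network is *symmetric* if $h_{ij}=h>0$ for all $i\ne j$. Our converse also allows arbitrary signs, $h_{ij}=\pm h$. We write

$$
\mathrm{INR}=(M-1)h^2P,\qquad N=1+\mathrm{INR}.
$$

With Gaussian codebooks of power $p$, TIN gives each user the rate

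$$
R(p)=\frac12\log\left(1+\frac{p}{1+(M-1)h^2p}\right).
$$

This function is concave, and its slope at $P$ is

$$
\mu=R'(P)=\frac1{2N(N+P)}.
$$

Let $h^*$ be the supremum of all $h_0$ such that the symmetric network has $\mathcal C_{\rm sum}=MR(P)$ for every $h\in(0,h_0]$. The *optimal threshold* is $\mathrm{INR}^*(M,P)=(M-1)(h^*)^2P$.

## III. Mathematical Preliminaries

Let $W=V+G_x$ have mean zero, covariance $C$ and density $f$. Its score is $\sigma=-\nabla\log f(W)$, and its Fisher information matrix is $J(W)=\mathsf E[\sigma\sigma^T]$. Define

$$
\tilde\sigma=\sigma-C^{-1}W,\qquad \mathsf F(W)=\mathsf E|\tilde\sigma|^2=\operatorname{tr}\big(J(W)-C^{-1}\big).
$$

Let $\mathsf D(W)$ be the relative entropy of $W$ with respect to $\mathcal N(0,C)$. It is the smallest relative entropy of $W$ with respect to any Gaussian law, and it cannot increase under linear maps. We use the following standard facts.

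**(F1)** We have $\mathsf E[V|W]=W-x\sigma$, $\ \mathsf E[W\sigma^T]=\mathbb I$, $\ \mathsf E[\nabla\sigma]=J(W)$, and $C^{-1}\preceq J(W)\preceq\mathbb I/x$. If $W'$ is independent of $W$, then the score of $W+W'$ is $\mathsf E[\sigma|W+W']$, so $J(W+W')\preceq J(W)$ [10].

**(F2)** The derivative of $\mathsf h(W)$ with respect to the covariance of the Gaussian noise is $J(W)/2$ (de Bruijn's identity). Hence $\mathsf D(V+G_x)=\frac12\int_x^\infty\mathsf F(V+G_t)\,dt$. Moreover, $\frac d{dx}\operatorname{tr}J(W)=-\mathsf E\|\nabla\sigma\|_F^2$ [11].

**(F3)** Let $\gamma=\mathcal N(0,C)$, and let $\nu$ be a law with score $\sigma_\nu$. The inequalities of Gross [12] and Talagrand [13] state that

$$
D(\nu\|\gamma)\le\frac{\|C\|}2\int|\sigma_\nu(w)-C^{-1}w|^2\,d\nu(w),\qquad \mathsf W_2^2(\nu,\gamma)\le2\|C\|\,D(\nu\|\gamma).
$$

**(F4)** By convexity of relative entropy, $D(V+G_x\|V'+G_x)\le\mathsf W_2^2(V,V')/(2x)$.

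**(F5)** By the I-MMSE relation [14], $\mathsf E|V-\mathsf E[V|W]|^2\le2x\,I(V;W)$.

**Definition 1.** A zero-mean vector $V$ is *$\tau$-sub-Gaussian* if every $U$ jointly distributed with $V$ satisfies

$$
\mathsf E\,|\mathsf E[V|U]|^2\le2\tau\,I(V;U).
$$

By (F3), $G_x$ is $x$-sub-Gaussian. Every $\tau$-sub-Gaussian vector has $\operatorname{Cov}(V)\preceq\tau\mathbb I$. To see this, let $U$ be a coordinate of $V$ in any direction, observed in Gaussian noise whose variance tends to infinity.

Both of our new inequalities concern the gap in the Cramér–Rao bound,

$$
B_V(x)=\operatorname{Cov}(V+G_x)-J(V+G_x)^{-1}.
$$

By (F1), $0\preceq B_V(x)\preceq\operatorname{Cov}(V)$, and the gap vanishes when $V$ is Gaussian. The first lemma says that it decays as noise is added to a sub-Gaussian vector.

**Lemma 1 (Decay under smoothing).** *Let $V$ be $\tau$-sub-Gaussian and let $x_1\ge\tau$. For all $x\ge2x_1$,*

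$$
\operatorname{tr}B_V(x)\le64\,e^{14}\,\frac{x_1^2}{x}\,\mathsf D(V+G_{x_1}).
$$

*Proof.* Fix $x\ge\tau$. Put $W=V+G_x$, $E=\operatorname{Cov}(V)$ and $C=E+x\mathbb I$, so that $\|C\|\le x+\tau$. Write $F(x)=\mathsf F(W)$ and $\mathcal K=\mathsf E\|\nabla\tilde\sigma\|_F^2$. By (F1) and (F2),

$$
-F'(x)=\mathsf E\|\nabla\sigma\|_F^2-\operatorname{tr}C^{-2}
=\mathcal K+2\operatorname{tr}\big((J(W)-C^{-1})C^{-1}\big)\ge\mathcal K+\frac{2F}{x+\tau}. \tag{2}
$$

To bound $\mathcal K$ from below, we observe the nonlinear part of the estimate of $V$ in noise. Let

$$
r(W)=-x\tilde\sigma=\mathsf E[V|W]-EC^{-1}W,\qquad U=r(W)+G_\epsilon .
$$

Given $U$, the score of $W$ is $\sigma-(\nabla r)^TG_\epsilon/\epsilon$. Applying (F3) to the conditional law of $W$ gives

$$
I(W;U)\le\mathsf E\,D\big(P_{W|U}\|\mathcal N(0,C)\big)\le\frac{x+\tau}2\Big(F+\frac{x^2\mathcal K}\epsilon\Big). \tag{3}
$$

Since $(V,G_x)-W-U$ is a Markov chain,

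$$
\mathsf E[r|U]=xC^{-1}\mathsf E[V|U]-EC^{-1}\mathsf E[G_x|U].
$$

Here $\|xC^{-1}\|\le1$ and $\|EC^{-1}\|\le\tau/x$. The sub-Gaussian properties of $V$ and $G_x$ therefore give

$$
\mathsf E|\mathsf E[r|U]|^2\le2\big(\sqrt\tau+\tau/\sqrt x\big)^2I(W;U)\le8\tau\,I(W;U).
$$

By (F5), $\mathsf E|r-\mathsf E[r|U]|^2\le2\epsilon\,I(W;U)$. Adding these two bounds and using (3),

$$
x^2F=\mathsf E|r|^2\le(\epsilon+4\tau)(x+\tau)\Big(F+\frac{x^2\mathcal K}\epsilon\Big).
$$

Put $u=\sqrt{\tau/x}\le1$ and choose $\epsilon=2ux$. Then

$$
x\mathcal K\ge\Big(\frac1{(1+2u)(1+u^2)}-2u\Big)F\ge(1-4u-u^2)F.
$$

With (2), this yields $-xF'(x)\ge(3-7u)F(x)$. Since $\int_\tau^\infty7\sqrt{\tau/x}\,\frac{dx}x=14$, integration gives

$$
F(x)\le e^{14}(2x_1/x)^3F(2x_1),\qquad x\ge2x_1.
$$

By (2), $F$ is nonincreasing, so (F2) gives $F(2x_1)\le2\mathsf D(V+G_{x_1})/x_1$. Finally, $B_V(x)$ is the error covariance of the best linear estimate of $W$ from $\sigma$. Therefore

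$$
\operatorname{tr}B_V(x)\le\mathsf E|W-C\sigma|^2\le4x^2F(x).
$$

Combining the last three bounds proves the lemma. ∎

*Remark 1.* Without the sub-Gaussian hypothesis, (2) gives only $F(x)=O(x^{-2})$, which yields no decay of $\operatorname{tr}B_V(x)$. The obstruction is a Gaussian mixture whose component can be decoded, as in the stability theory of the logarithmic Sobolev inequality [15]. Definition 1 limits how much energy such a component can carry.

The next lemma is our central limit bound. It refines the score projection arguments of [10], [16], [17]. Splitting the noise among $k$ summands leaves each a fraction $1/k$ of it. We give the summands partially correlated noises instead, and each can then keep a fraction $1/\sqrt k$.

**Lemma 2 (Sums with shared noise).** *Let $V_1,\dots,V_k$ be independent with mean zero, and let $0<x\le t$. Put $T=\sum_jV_j+G_t$ and $B=\sum_jB_{V_j}(x)$, and let $\tilde\sigma$ refer to $T$. Then*

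$$
\mathsf E\big|(\operatorname{Cov}(T)-B)\,\tilde\sigma\big|^2\le\Big(1+\frac{kx^2}{t^2}\Big)\operatorname{tr}B .
$$

*Proof.* Write $Z=G_t$. Let $Z_j=(x/t)Z+Z_j'$, where the $Z_j'$ are independent $\mathcal N(0,x(1-x/t)\mathbb I)$ vectors. Then $Z_j\sim\mathcal N(0,x\mathbb I)$, and $Z-Z_j$ is independent of $Z_j$.

Put $W_j=V_j+Z_j$, with score $\sigma_j$ and Fisher matrix $J_j$. The vector $T-W_j$ is independent of $(V_j,Z_j)$. Hence, with $\sigma$ the score of $T$,

$$
\mathsf E[\sigma_j|T]=\sigma,\qquad \mathsf E[V_j|T]=\mathsf E[W_j-x\sigma_j|T].
$$

Define $r_j=W_j-J_j^{-1}\sigma_j$. By (F1),

$$
\mathsf E\,r_j=0,\qquad\mathsf E\,\nabla r_j=0,\qquad\operatorname{Cov}(r_j)=B_{V_j}(x).
$$

We also have $W_j-x\sigma_j=(\operatorname{Cov}(V_j)-B_{V_j}(x))\sigma_j+r_j$. Sum over $j$ and use $\mathsf E[\sum_jV_j|T]=T-t\sigma$ to obtain

$$
T=(\operatorname{Cov}(T)-B)\,\sigma+\mathsf E\Big[\sum_jr_j\,\Big|\,T\Big].
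$$

Project both sides, in $L^2$, onto the orthogonal complement of the linear functions of $T$. This sends $T$ to $0$ and $\sigma$ to $\tilde\sigma$. It therefore suffices to bound $\mathsf E|\sum_jr_j|^2$.

Given $Z$, the vectors $r_j$ are independent. Thus

$$
\mathsf E\Big|\sum_jr_j\Big|^2\le\operatorname{tr}B+k\sum_j\mathsf E\,|\mathsf E[r_j|Z]|^2 .
$$

Expand $\mathsf E[r_j|Z_j]$ in Hermite polynomials of $Z_j$. The terms of degrees $0$ and $1$ vanish, because $\mathsf E\,r_j=0$ and $\mathsf E\,\nabla r_j=0$. The correlation coefficient between $Z_j$ and $Z$ is $\sqrt{x/t}$, so conditioning on $Z$ multiplies the norm of the term of degree $\ell$ by $(x/t)^{\ell/2}$. Hence $\mathsf E|\mathsf E[r_j|Z]|^2\le(x/t)^2\,\mathsf E|r_j|^2$, and the lemma follows. ∎

## IV. Symmetric Interference Network: Existing Bounds

### A. Inner Bounds

TIN gives $\mathcal C_{\rm sum}\ge MR(P)$. The same receivers can be used with non-Gaussian inputs. For any independent scalar inputs that meet the power constraint, random coding achieves the sum rate $\sum_iI(X_i;Y_i)$. Abbe and Zheng [18] and Dytso, Tuninetti and Devroye [19] showed that non-Gaussian inputs can help such receivers. With three or more users, inputs on a common lattice can also align at every receiver [7], [8], [20].

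### B. Outer Bounds

For the symmetric network, the genie-aided bound of [5] equals $MR(P)$ when

$$
\sqrt{M-1}\;h\,(1+\mathrm{INR})\le\tfrac12,\qquad\text{that is,}\qquad\mathrm{INR}\,(1+\mathrm{INR})^2\le P/4 .
$$

The second form does not involve $M$. This bound does not use the fact that a sum of many independent signals is much closer to Gaussian than any one of them. Lemma 2 allows us to use it.

## V. Sum Capacity in the Low Interference Regime

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. If $h_{ij}=\pm h$ for all $i\ne j$, and*

$$
h^2(N+P)\Big(M^{3/4}\sqrt{\log2N}+M^{1/2}N\Big)\le c, \tag{4}
$$

*then treating interference as noise achieves the sum capacity, and*

$$
\mathcal C_{\rm sum}=\frac M2\log\left(1+\frac P{1+(M-1)h^2P}\right).
$$

Only the converse needs proof. Fix $n$, and for independent inputs $X_1,\dots,X_M$ in $\mathbb R^n$ with no power constraint define

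$$
\mathcal L=\sum_i\big(\mathsf h(Y_i)-\mathsf h(T_i)\big)-\mu\sum_i\mathsf E|X_i|^2,\qquad\mathcal L_0=nM\big(R(P)-\mu P\big).
$$

Since $\mathsf h(Y_i)-\mathsf h(T_i)=I(X_i;Y_i)$, Fano's inequality reduces the theorem to the bound $\sup\mathcal L\le\mathcal L_0$ for every $n$.

As in the method of Geng and Nair [21], we work with a maximizer. One exists for the following reasons. We have $I(X_i;Y_i)\le\frac n2\log(1+\mathsf E|X_i|^2/n)$, so a maximizing sequence has bounded second moments and hence a weakly convergent subsequence. The entropy of a vector plus independent Gaussian noise is continuous under weak convergence with bounded second moments [21]. Finally, second moments are lower semicontinuous.

For the rest of this section, $(X_1,\dots,X_M)$ is a maximizer and $\mathcal L$ is its value. The inputs have mean zero, since centering an input only lowers its cost. Put

$$
V_j=hX_j,\qquad E_j=\operatorname{Cov}(V_j),\qquad\Sigma=\mathbb I+\sum_jE_j,\qquad\tau=\frac{h^2}{2\mu}=h^2N(N+P).
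$$

We take $c\le1/20$. Then (4) implies

$$
h^2\le\tau\le\frac1{20\sqrt M}. \tag{5}
$$

### A. Properties of a Maximizer

**Lemma 3.** *Each $V_j$ is $\tau$-sub-Gaussian. Moreover,*

$$
\frac1M\sum_iJ(T_i)\preceq\frac4{N^2}\,\Sigma\qquad\text{and}\qquad\Sigma\succeq\frac N2\,\mathbb I .
$$

*Proof.* Let $U$ be jointly distributed with $X_j$ and independent of the other inputs and the noises. Given $U=u$, replace the law of $X_j$ by its centered conditional law, and average the resulting value of $\mathcal L$ over $u$. This has three effects:

- $I(X_j;Y_j)$ decreases by at most $I(X_j;U)$.
- For $i\ne j$, $I(X_i;Y_i)$ does not decrease.
- The cost decreases by $\mu\,\mathsf E|\mathsf E[X_j|U]|^2$.

By maximality, $\mu\,\mathsf E|\mathsf E[X_j|U]|^2\le I(X_j;U)$. This is the first claim.

Next, multiply every input by $\mathbb I+\epsilon A$, with $A$ symmetric. For any $S$ independent of $Z\sim\mathcal N(0,\mathbb I)$,

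$$
\mathsf h\big((\mathbb I+\epsilon A)S+Z\big)=\log\det(\mathbb I+\epsilon A)+\mathsf h\big(S+(\mathbb I+\epsilon A)^{-1}Z\big).
$$

By (F2), its derivative at $\epsilon=0$ is $\operatorname{tr}\big(A(\mathbb I-J(S+Z))\big)$. Stationarity of $\mathcal L$ therefore gives

$$
\sum_i\big(J(T_i)-J(Y_i)\big)=2\mu\sum_j\operatorname{Cov}(X_j)=\frac{2\mu}{h^2}(\Sigma-\mathbb I). \tag{6}
$$

Adding a small independent Gaussian vector to $X_j$ cannot increase $\mathcal L$. By (F2),

$$
J(Y_j)\preceq2\mu\mathbb I+h^2\sum_{i\ne j}\big(J(T_i)-J(Y_i)\big).
$$

Each term $J(T_i)-J(Y_i)$ is positive semidefinite, so (6) gives $J(Y_j)\preceq2\mu\Sigma$. Using (6) once more,

$$
\frac1M\sum_iJ(T_i)\preceq2\mu\Big(1+\frac1{Mh^2}\Big)\Sigma .
$$

If $N\ge2$, then $1/(Mh^2)\le2P/N$, and the right side is at most $2\Sigma/N^2$. If $N<2$, then $J(T_i)\preceq\mathbb I\preceq4\Sigma/N^2$. This proves the second claim. The third follows from it, because $J(T_i)\succeq\operatorname{Cov}(T_i)^{-1}\succeq\Sigma^{-1}$. ∎

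### B. The Gaussian Part

Let $\Pi$ be the projector onto the eigenvectors of $\Sigma$ with eigenvalue at most $9N(N+P)$, and let $\Pi^\perp=\mathbb I-\Pi$. The range of $\Pi^\perp$ consists of the directions in which the inputs spend far too much power. We measure this waste by

$$
\mathcal S=\frac1{4\tau}\sum_j\operatorname{tr}(\Pi^\perp E_j).
$$

**Lemma 4.** $\ \displaystyle\mathcal L\le\mathcal L_0-\mathcal S+\sum_i\big(\mathsf D(T_i)-\mathsf D(Y_i)\big)$.

*Proof.* We have $\mathcal L=\mathcal L_G+\sum_i(\mathsf D(T_i)-\mathsf D(Y_i))$, where $\mathcal L_G$ is the value for Gaussian inputs with the same covariances. Since $\operatorname{Cov}(T_i)=\Sigma-E_i$ and $\operatorname{Cov}(Y_i)=\Sigma+(h^{-2}-1)E_i$, the Gaussian sum rate is

$$
\frac12\sum_i\operatorname{tr}\phi\big(\Sigma^{-1/2}E_i\Sigma^{-1/2}\big),\qquad\phi(u)=\log\frac{1+(h^{-2}-1)u}{1-u}.
$$

When $h^2\le1/3$, the function $\phi$ is concave on $[0,1/4]$. By Lemma 3 and (5), this interval contains all the eigenvalues involved. Jensen's inequality then lets us replace each $E_i$ by the average $(\Sigma-\mathbb I)/M$. Thus

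$$
\mathcal L_G\le\sum_sM\big(R(p_s)-\mu p_s\big),\qquad p_s=\frac{s-1}{Mh^2},
$$

where the sum runs over the $n$ eigenvalues $s$ of $\Sigma$.

By concavity of $R$, each term is at most $M(R(P)-\mu P)$. For large $s$ we need more. With $a=(M-1)h^2$,

$$
R(\infty)-R(P)=\frac12\log\Big(1+\frac1{a(N+P)}\Big)\le\frac{\mu N}a .
$$

So the term for $s$ falls short of $M(R(P)-\mu P)$ by at least

$$
M\mu\Big(p_s-P-\frac Na\Big)=\frac1{2\tau}\Big(s-1-\frac{M(2N-1)}{M-1}\Big)\ge\frac{s-1-4N}{2\tau}.
$$

If $s>9N(N+P)$, then $s-1\ge8N$, and the shortfall is at least $(s-1)/(4\tau)$. Summing over these eigenvalues gives $\mathcal L_G\le\mathcal L_0-\mathcal S$. ∎

### C. The Loss at the Intended Receiver

We measure the non-Gaussianity of user $j$ by

$$
\delta_j=\mathsf D(V_j+G_{10\tau}).
$$

The next lemma shows that a user cannot hide this non-Gaussianity from its own receiver. The use of Wasserstein distances to replace interference by Gaussian noise goes back to Polyanskiy and Wu [22].

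**Lemma 5.** $\ \displaystyle\sum_i\delta_i\le20\sum_i\big(\mathsf D(T_i)+\mathsf D(Y_i)\big)+2\mathcal S$.

*Proof.* We have $h\Pi Y_i=\Pi V_i+h\Pi T_i$. The covariance of $h\Pi T_i$ has norm at most $9\tau$, and that of $h\Pi Y_i$ has norm at most $10\tau$. Let $\Gamma_T$ and $\Gamma_Y$ be Gaussian vectors with these two covariances, with $\Gamma_T$ independent of $V_i$. By (F3),

$$
\mathsf W_2^2(h\Pi T_i,\Gamma_T)\le18\tau\,\mathsf D(T_i),\qquad\mathsf W_2^2(h\Pi Y_i,\Gamma_Y)\le20\tau\,\mathsf D(Y_i).
$$

Adding an independent vector to both arguments does not increase $\mathsf W_2$. The triangle inequality therefore gives

$$
\mathsf W_2^2(\Pi V_i+\Gamma_T,\Gamma_Y)\le40\tau\big(\mathsf D(T_i)+\mathsf D(Y_i)\big).
$$

Add independent Gaussian noise of covariance $9\tau\mathbb I-\operatorname{Cov}(\Gamma_T)$ to both arguments. Then add $\Pi^\perp V_i$ to the first argument only. The two changes occur in such a way that the second increases the squared distance by at most $\operatorname{tr}(\Pi^\perp E_i)$, since it is orthogonal to the range of $\Pi$. We obtain a Gaussian vector $\Gamma$ with

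$$
\mathsf W_2^2(V_i+G_{9\tau},\Gamma)\le40\tau\big(\mathsf D(T_i)+\mathsf D(Y_i)\big)+\operatorname{tr}(\Pi^\perp E_i).
$$

By (F4) with $x=\tau$, $\delta_i$ is at most the right side divided by $2\tau$. Summing over $i$ proves the lemma. ∎

### D. The Gain at the Other Receivers

**Lemma 6.** *There is an absolute constant $c_1$ such that*

$$
\sum_i\mathsf D(T_i)\le c_1\,\frac{M^{3/2}\tau^2\log2N}{N^2}\sum_j\delta_j .
$$

*Proof.* For $t\ge1$, put $T_i^t=T_i+G_{t-1}$, and let $\tilde\sigma_i$ refer to $T_i^t$. Define

$$
x=\frac t{\sqrt M},\qquad B=\sum_{j=1}^MB_{V_j}(x),\qquad\Sigma_t=\Sigma+(t-1)\mathbb I,\qquad\kappa=\max\{t,N/2\}.
$$

By Lemma 3 and (F1),

$$
\Sigma_t\succeq\kappa\mathbb I,\qquad\frac1M\sum_iJ(T_i^t)\preceq\frac{\Sigma_t}{\kappa^2}. \tag{7}
$$

For the second inequality, use Lemma 3 when $\kappa=N/2$, and use $J(T_i^t)\preceq\mathbb I/t$ when $\kappa=t$.

Apply Lemma 2 to the summands $\pm V_j$, $j\ne i$; a change of sign does not affect $B_{V_j}$. This gives

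$$
\mathsf E|(\Sigma_t-B-\Theta_i)\tilde\sigma_i|^2\le2\operatorname{tr}B,\qquad\Theta_i=E_i-B_{V_i}(x).
$$

Since $0\preceq\Theta_i\preceq\tau\mathbb I$, the vector $w_i=(\Sigma_t-B)\tilde\sigma_i$ satisfies

$$
\mathsf E|w_i|^2\le4\operatorname{tr}B+2\tau^2\mathsf F(T_i^t). \tag{8}
$$

The matrix $\Sigma_t-B$ may be small in some directions, so we treat those directions separately. Let $A=\Sigma_t^{-1/2}B\Sigma_t^{-1/2}$. Let $\mathcal A_-$ and $\mathcal A_+$ be the spans of its eigenvectors with eigenvalue at most $1/2$ and greater than $1/2$, respectively. The subspaces

$$
\mathcal V_-=\Sigma_t^{1/2}\mathcal A_-\qquad\text{and}\qquad\mathcal V_+=\Sigma_t^{-1/2}\mathcal A_+
$$

are orthogonal complements. Let $Q_-$ and $Q_+$ be the corresponding orthogonal projectors.

For $v\in\mathcal V_-$, with the inverse taken on $\mathcal A_-$,

$$
v^T\tilde\sigma_i=\big(\Sigma_t^{-1/2}(\mathbb I-A)^{-1}\Sigma_t^{-1/2}v\big)^Tw_i .
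$$

By (7), it follows that $|Q_-\tilde\sigma_i|\le2|w_i|/\kappa$.

For $v\in\mathcal V_+$ we have $v^T\Sigma_tv\le2v^TBv$. Since $\operatorname{Cov}(\tilde\sigma_i)\preceq J(T_i^t)$, (7) gives

$$
\frac1M\sum_i\mathsf E|Q_+\tilde\sigma_i|^2\le\frac{\operatorname{tr}(Q_+\Sigma_t)}{\kappa^2}\le\frac{2\operatorname{tr}B}{\kappa^2}.
$$

Let $\bar F(t)=\frac1M\sum_i\mathsf F(T_i^t)$. Adding the two parts and using (8),

$$
\bar F(t)\le\frac{18\operatorname{tr}B+8\tau^2\bar F(t)}{\kappa^2}.
$$

Since $8\tau^2\le1/2$ and $\kappa\ge1$, we get $\bar F(t)\le36\operatorname{tr}B/\kappa^2$.

By (5), $x\ge20\tau$. Lemma 1 with $x_1=10\tau$ therefore applies to each $V_j$, and

$$
\operatorname{tr}B\le6400\,e^{14}\,\frac{\tau^2\sqrt M}t\sum_j\delta_j .
$$

Finally, (F2) gives $\sum_i\mathsf D(T_i)=\frac M2\int_1^\infty\bar F(t)\,dt$, and

$$
\int_1^\infty\frac{dt}{t\max\{t,N/2\}^2}\le\frac{4\log2N}{N^2}.
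$$

The lemma follows. ∎

### E. Proof of Theorem 1

Suppose that $\mathcal L>\mathcal L_0$, and put $\mathcal D=\sum_i\mathsf D(T_i)$, which is finite. By Lemma 4,

$$
\sum_i\mathsf D(Y_i)+\mathcal S<\mathcal D .
$$

In particular, $\mathcal D>0$. Lemma 5 now gives $\sum_j\delta_j\le40\,\mathcal D$. Since $\tau/N=h^2(N+P)$, Lemma 6 and (4) yield

$$
\mathcal D\le40\,c_1M^{3/2}h^4(N+P)^2\log(2N)\,\mathcal D\le40\,c_1c^2\,\mathcal D .
$$

This is a contradiction if $40c_1c^2<1$. Hence $\mathcal L\le\mathcal L_0$ for every $n$, which proves the theorem. ∎

**Corollary 1.** *Let $c_0=\sqrt c/3$. For every $P>0$ and all sufficiently large $M$,*

$$
\mathrm{INR}^*(M,P)\ge c_0\sqrt P\,M^{1/8}(\log M)^{-1/4}.
$$

*Proof.* Denote the right side by $I_0$, and suppose that $\mathrm{INR}\le I_0$. For large $M$ we have $N+P\le2I_0$, $\ h^2\le2I_0/(MP)$ and $2N\le M$. The left side of (4) is then at most

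$$
4c_0^2+\frac{8I_0^3}{P\sqrt M}=\frac{4c}9+o(1),
$$

so Theorem 1 applies. ∎

*Remark 2.* We have not tried to optimize the constant $c$, and it is very small. Theorem 1 is a statement about growth in $M$. It does not improve on the known thresholds for networks with few users.

## VI. An Upper Bound on the Interference Threshold

We now show that the structure of the interference can be exploited before the total INR reaches order $M^{1/3}$.

**Theorem 2.** *For every $P>0$,*

$$
\limsup_{M\to\infty}\frac{\mathrm{INR}^*(M,P)}{(MP/\log M)^{1/3}}\le300^{1/3}<7 .
$$

The scheme uses TIN most of the time, together with occasional bursts. In a burst, each user superposes a weak Gaussian signal and rare large pulses, so the inputs are of the mixed type considered in [19]. The pulses align on a lattice at every receiver, in the manner of [7], [20]. Reduction modulo this lattice removes them and exposes the Gaussian layer. The logarithm arises because a rare pulse carries on the order of $\log M$ nats, as in on-off signaling [23].

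*Proof.* Let $q$ be the largest integer with $10q^3/\sqrt{\log q}\le(M-1)P$, and take $h=1/q$. As $M\to\infty$,

$$
q=M^{1/3+o(1)},\qquad N\ge\frac{10q}{\sqrt{\log q}},\qquad\mathrm{INR}\sim\Big(\frac{300MP}{\log M}\Big)^{1/3}. \tag{9}
$$

It suffices to show that $\mathcal C_{\rm sum}>MR(P)$ for this $h$ and all large $M$.

*The burst inputs.* Put $d=2\sqrt2\,\pi$, $\ m=q^2/(2\log q)$ and $p=m/(M-1)$. Each user sends

$$
X_j=q\,(d\,A_j+G_j),
$$

where $A_j\sim\mathrm{Bernoulli}(p)$ and $G_j\sim\mathcal N(0,1/(M-1))$ are independent scalars. Then

$$
Y_i=qG_i+d\,(qA_i+S_i)+Z_i',
$$

where $S_i\sim\mathrm{Binomial}(M-1,p)$ and $Z_i'\sim\mathcal N(0,2)$. The achievable rate is

$$
I(X_i;Y_i)=I(G_i;Y_i)+I(A_i;Y_i|G_i).
$$

*The Gaussian layer.* Since $q$ is an integer, $Y_i\equiv qG_i+Z_i'\pmod d$. Let $J_d(w)$ be the Fisher information of $\mathcal N(0,w)$ reduced modulo $d$. De Bruijn's identity on the circle gives

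$$
I(G_i;Y_i)\ge\frac12\int_2^{2+q^2/(M-1)}J_d(w)\,dw .
$$

For any smooth $d$-periodic function $\varphi$, the Cauchy–Schwarz inequality gives $J_d(w)\ge(\mathsf E\varphi')^2/\mathsf E\varphi^2$. Take $\varphi(y)=\sin\omega y$ with $\omega=2\pi/d=1/\sqrt2$. This yields $J_d(w)\ge\omega^2/\sinh(\omega^2w)$. Since $q^2/M\to0$,

$$
M\,I(G_i;Y_i)\ge\Big(\frac1{4\sinh1}-o(1)\Big)q^2 . \tag{10}
$$

*The pulses.* Fix $\eta\in(0,1)$, and let $\hat A$ be the indicator of the event

$$
qA_i+S_i+Z_i'/d>m+(1-\eta)q .
$$

This indicator is a function of $(Y_i,G_i)$. Since $m=o(q^2)$, Chebyshev's inequality gives $\mathsf P(\hat A=1|A_i=1)\to1$. For $s>0$,

$$
\mathsf E\,e^{s(S_i-m+Z_i'/d)}\le\exp\big(m(e^s-1-s)+s^2\big).
$$

Take $s=(1-\eta)q/m$, which tends to $0$. The Chernoff bound gives

$$
\mathsf P(\hat A=1|A_i=0)\le q^{-(1-\eta)^2+o(1)}.
$$

Since $p=q^{-1+o(1)}$, the same bound holds for $\mathsf P(\hat A=1)$. Therefore

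$$
I(A_i;Y_i|G_i)\ge p\,D\big(P_{\hat A|A_i=1}\|P_{\hat A}\big)\ge p\,\big((1-\eta)^2-o(1)\big)\log q .
$$

As $\eta$ is arbitrary,

$$
M\,I(A_i;Y_i|G_i)\ge\big(\tfrac12-o(1)\big)q^2 . \tag{11}
$$

*Time sharing.* Let $S_b$ be the sum rate in a burst and $P_b$ the power per user. Use the burst inputs for a fraction $\epsilon$ of the time. For the rest, use TIN with power $(P-\epsilon P_b)/(1-\epsilon)$. At $\epsilon=0$ the sum rate is $MR(P)$, and its derivative in $\epsilon$ is

$$
S_b-MR(P)+M\mu(P-P_b)\ge S_b-MR(P)-M\mu P_b . \tag{12}
$$

We bound the three terms on the right.

- By (10) and (11), $S_b\ge\big(\frac12+\frac1{4\sinh1}-o(1)\big)q^2$.
- We have $MR(P)\le MP/(2N)\le\big(\frac12+o(1)\big)q^2$.
- We have $MP_b=(1+o(1))\,4\pi^2q^4/\log q$, and (9) gives $\mu\le1/(2N^2)\le(\log q)/(200q^2)$. Hence $M\mu P_b\le(\pi^2/50+o(1))q^2$.

Since

$$
\frac1{4\sinh1}>0.21>\frac{\pi^2}{50},
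$$

the derivative (12) is positive for large $M$. A sufficiently small $\epsilon>0$ therefore gives a sum rate greater than $MR(P)$. ∎

Corollary 1 and Theorem 2 together prove (1).

*Remark 3.* At fixed SNR, a total INR of order $M^{1/3}$ corresponds to constant $Mh^3$. Theorem 2 therefore shows that no condition of the form $Mh^3\le c(P)$ guarantees the optimality of TIN for all $M$.

## VII. Conclusions

We have shown that the low interference regime of the symmetric Gaussian interference network grows without bound as users are added. At any fixed SNR, treating interference as noise achieves the sum capacity exactly up to a total INR of $M^{1/8-o(1)}$. This confirms, in an asymptotic and quantitative form, the trend conjectured in [1]. The proof makes precise the idea that interferers mask one another: their sum is so close to Gaussian that no user can help the others by as much as it loses at its own receiver.

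We have also shown that this masking fails by a total INR of order $(M/\log M)^{1/3}$, where aligned pulses achieve a strictly higher sum rate. The exponent of the optimal threshold therefore lies between $1/8$ and $1/3$. We conjecture that Theorem 2 gives the correct order.
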